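\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\Fbar}{\overline{\mb F}_p}
\DeclareMathOperator{\HB}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\spec}{Spec}

\begin{document}

\begin{abstract}
Let $A$ be a strongly noetherian connected graded algebra with generators in arbitrary degrees. We construct a canonical homomorphism from a Veronese subring of $A$ to a twisted homogeneous coordinate ring $B(X,\mc L,\sigma)$. Its kernel is determined by the points of $A$, and in large degree its image consists of the sections vanishing along a Cartier divisor. Over $\Fbar$, and over no other algebraically closed field, the same holds for every noetherian algebra. As an application we classify the strongly noetherian birationally commutative algebras of every dimension, up to Veronese subrings.
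\end{abstract}

\title[Canonical maps to twisted rings]{Canonical maps to twisted rings without generation in degree one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16S38, 16W50, 16P40, 14A22}
\keywords{Twisted homogeneous coordinate ring, point module, idealizer, strongly noetherian}
\maketitle

\section{Introduction}

Let $X$ be a projective scheme over a field $k$, with an automorphism $\sigma$ and an invertible sheaf $\mc L$. Write $\mc F^\sigma=\sigma^*\mc F$ and $\mc L_n=\mc L\otimes\mc L^\sigma\otimes\dots\otimes\mc L^{\sigma^{n-1}}$. The \emph{twisted ring} of Artin and Van den Bergh \cite{AV} is
\[
B(X,\mc L,\sigma)=\bigoplus_{n\ge0}\HB^0(X,\mc L_n),
\]
with product $ab=a\otimes b^{\sigma^m}$ for $a$ of degree $m$. One calls $\mc L$ \emph{$\sigma$-ample} if, for each coherent sheaf $\mc F$, the higher cohomology of $\mc F\otimes\mc L_n$ vanishes for $n\gg0$.

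Artin, Tate and Van den Bergh \cite{ATV} mapped regular algebras of dimension three to twisted rings by letting the shift act on the scheme of point modules. Rogalski and Zhang \cite{RZ} showed that this method is general. Call $A$ \emph{strongly noetherian} if $A\otimes R$ is noetherian, on both sides, for every commutative noetherian $k$-algebra $R$. They proved that if $k$ is algebraically closed and $A$ is connected graded, strongly noetherian and generated in degree one, then $A$ has a canonical map to a twisted ring which is surjective in large degree. In \cite[Remark 4.7]{RZ} they asked what survives when either of the last two hypotheses is dropped. Nevins and Sierra \cite{NS} treated certain noetherian algebras over uncountable fields, still generated in degree one, whose points have the geometry of a na\"ive blowup \cite{KRS}. Without generation in degree one, the closest results are classifications of domains of small dimension: that of Artin and Stafford \cite{AS} in GK-dimension two, and that of Sierra \cite{Si2} for birationally commutative domains of GK-dimension three over uncountable fields.

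Here we remove the hypothesis on generators, and we determine the algebraically closed fields over which the word ``strongly'' can be removed as well. A tail of a cyclic module need no longer be cyclic, so we use a class of modules that is closed under taking tails. A \emph{point family} over a commutative $k$-algebra $R$ is a finitely generated graded right $A\otimes R$-module $M$ such that $M_n$ is an invertible $R$-module for $n\gg0$. Let $J$ be the ideal of $A$ spanned by the homogeneous elements $a$ such that
\[
\text{for every point family $M$ we have $M_na=0$ for $n\gg0$.}
\]
We call an effective Cartier divisor $D$ on $X$, possibly empty, \emph{wandering} if each point of $X$ lies on only finitely many of the divisors $D_i=(\sigma^i)^*D$, $i\in\mb Z$. We write $A^{(r)}=\bigoplus_n A_{rn}$. The field $k$ is arbitrary unless we say otherwise.

\begin{theorem}\label{main}
Let $A$ be a noetherian connected graded $k$-algebra. Assume either that $A$ is strongly noetherian or that $k=\Fbar$. Then there is an integer $r_0\geq1$ such that the following hold for every positive multiple $r$ of $r_0$.
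\begin{enumerate}
\item There is a canonical graded ring homomorphism
\[
\varphi:A^{(r)}\to B(X,\mc L,\sigma),
\]
with $X$ projective, whose kernel is $J\cap A^{(r)}$.
\item The sheaf $\mc L$ is $\sigma$-ample, and there is a wandering divisor $D$ such that $\varphi(A_{rn})=\HB^0(X,\mc L_n(-D))$ for $n\gg0$.
\item The divisor $D$ is empty, so that $\varphi$ is surjective in large degree, in each of these cases: $A$ is generated in degree one (and then $r_0=1$); $A$ satisfies $\chi_1$; $k=\Fbar$.
\end{enumerate}
\end{theorem}

Here $\chi_1$ means that $\Ext^1_A(k,M)$ is finite-dimensional for every finitely generated graded right module $M$. Thus (3) covers strongly noetherian Artin--Schelter regular algebras with any weights \cite[Theorem 8.1]{AZ1}. For strongly noetherian algebras generated in degree one we recover \cite[Theorem 1.1]{RZ}; see Remark~\ref{degone}. In general the Veronese subring is needed, as $k[x,y]$ with $\deg x=1$ and $\deg y=2$ shows. So is the divisor, because of the idealizer rings
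\[
T(X,\mc L,\sigma,D)=k\oplus\bigoplus_{n\ge1}\HB^0(X,\mc L_n(-D))
\]
studied in \cite{StZ,AS,Si1}. The theorem yields the following classification, in which the dimension is unrestricted and nilpotent elements are allowed.

\begin{theorem}\label{class}
Let $A$ be a noetherian connected graded subalgebra of $Q=R[t^{\pm1};\tau]$, where $R$ is commutative. Suppose that $A$ contains a homogeneous unit of $Q$ of positive degree.
\begin{enumerate}
\item $A$ is strongly noetherian if and only if some Veronese subring of $A$ is isomorphic to $T(X,\mc L,\sigma,D)$, with $\mc L$ $\sigma$-ample and $D$ wandering.
\item If $k=\Fbar$, these conditions always hold, and $D$ is empty.
\item If they hold and $A$ is a domain with graded quotient ring $Q$, then $X$ is integral with function field $R$, and $\sigma$ induces a power of $\tau$.
\end{enumerate}
\end{theorem}

The hypotheses of Theorem~\ref{main} are optimal in the following sense.

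\begin{theorem}\label{sharp}
\begin{enumerate}
\item Let $A$ be noetherian and connected graded. A map $\varphi$ with the properties in Theorem~\ref{main}(1),(2) exists for some $r$ if and only if $A/J$ is strongly noetherian.
\item If $k$ is algebraically closed and is not algebraic over a finite field, then there is a noetherian connected graded domain over $k$ with no such map.
\end{enumerate}
\end{theorem}

The obstacle noted in \cite{RZ} is that the shift need not act on the point scheme. We get around it as follows. In a suitable Veronese, every point contains long runs of degrees in each of which it is generated by elements of degree one from the degree before. The Hilbert scheme theorem of Artin and Zhang \cite{AZ2} for right modules extends such a run forwards, and the theorem for left modules extends it backwards. This produces a point of $\mb P(A_{rn})$ that does not depend on the run, and these points form $X$. The form of the Hilbert scheme theorem that we need is called \emph{stability} below. The case $k=\Fbar$ rests on the next result.

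\begin{proposition}\label{finite}
Every noetherian connected graded algebra over $\Fbar$ is stable. In particular, the quotients of a finitely generated graded free module with a given bounded Hilbert function are parametrized by a projective scheme.
\end{proposition}

We prove this in Section~\ref{sec2}. Section~\ref{sec3} gives a criterion for a subring of a twisted ring to be an idealizer, Section~\ref{sec4} constructs $\varphi$, and Section~\ref{sec5} contains the remaining proofs.

\section{Stable algebras}\label{sec2}

In this section \emph{$A$ is a noetherian connected graded $k$-algebra}. Modules are graded right modules unless stated otherwise, and $R$ is a commutative $k$-algebra. We write $A_+=A_{\geq1}$, $M[n]_i=M_{n+i}$ and $M_{[a,b]}=M_{\ge a}/M_{>b}$. A module is \emph{torsion} if it is a sum of finite-dimensional submodules. Each $A^{(r)}$ is noetherian, and $A$ is a finite module over it on both sides \cite[Proposition 5.10]{AZ1}. Applying this to $A\otimes R$ shows that Veronese subrings inherit the strong noetherian property.

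We will often use that the constructible topology of a noetherian scheme is compact. Thus a cover by constructible sets has a finite subcover, and an inverse sequence of nonempty constructible sets contains a compatible sequence of points.

Let $F$ be a finitely generated $\mb N$-graded free module and let $h:\mb N\to\mb N$ be a function. Let $Y_n$ be the projective scheme of quotients of $F_{[0,n]}$ whose $i$th component is locally free of rank $h(i)$ for all $i\le n$.

\begin{definition}
The algebra $A$ is \emph{right stable} if for each $F$ and each bounded $h$ there is an $N$ with the following property. Let $M$ be the quotient of $F\otimes R$ by a submodule generated in degrees $\le N$, for any $R$. If $M_i$ is locally free of rank $h(i)$ for all $i\le N$, then this holds for all $i$. We call $A$ \emph{stable} if $A$ and $A^{\rm op}$ are right stable.
\end{definition}

In this case any larger $N$ also works, and $Y_N$ represents the functor of quotients of $F$ with Hilbert function $h$. Moreover, over any field, a quotient of $F$ whose Hilbert function agrees with $h$ up to degree $N$ has Hilbert function at most $h$.

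The next lemma is the Hilbert scheme theorem \cite[Theorem E4.3]{AZ2}. We recall how this form of it follows from generic flatness.

\begin{lemma}\label{AZ}
A strongly noetherian connected graded algebra is stable.
\end{lemma}

\begin{proof}
Let $\mc N^n$ be the quotient of $F\otimes\mc O_{Y_n}$ by the universal relations of degree $\le n$. Let $Z_n\subset Y_n$ be the set of points where the fibre of $\mc N^n$ does not have Hilbert function $h$. By \cite[Theorem 0.1]{ASZ}, a finite $A\otimes R$-module is generically flat when $R$ is a domain of finite type. So $Z_n$ is constructible, by noetherian induction. Truncation maps $Z_{n+1}$ into $Z_n$. A compatible sequence of points of the $Z_n$ would give a quotient of $F$, over an extension field, that is not finitely presented. Hence some $Z_m$ is empty. For $n\ge m$, the scheme $Y_n$ is then the closed subscheme of $Y_m$, cut out by Fitting ideals, over which $\mc N^m_i$ is locally free of rank $h(i)$ for all $i\le n$. This descending chain stops at some $N$, which is as required. The left side is symmetric.
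\end{proof}

Fix a presentation of $A$ with generators $x_\alpha$ and relations $\rho_\beta$, all of degree at most $g$. For an $\mb N$-graded module $M$ with bounded Hilbert function, over any extension field, put
\[
\delta(M)=\limsup_{n\to\infty}\ \sup_{i\ge0}\ \frac1n\sum_{j=i+1}^{i+n}\dim M_j .
\]
A finitely generated infinite-dimensional module cannot vanish in $g$ consecutive large degrees. Therefore, for $M'\subset M$:
\begin{equation}\label{dens}
\parbox{0.85\linewidth}{if one of $M'$ and $M/M'$ is finitely generated and infinite-dimensional, then $\delta(M)$ exceeds the value of $\delta$ on the other by at least $1/g$.}
\end{equation}

Piontkovski \cite[Theorem 3.1]{Pi} showed that a bounded Hilbert function of a finitely presented module over a finite field is eventually periodic. We need periodicity of the module itself.

\begin{lemma}\label{periodic}
Let $k=\Fbar$, and let $M$ be a finitely generated $\mb N$-graded module with bounded Hilbert function. Then $M_{\ge i}[i]\cong M_{\ge i'}[i']$ for some $i<i'$.
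\end{lemma}

\begin{proof}
Both $A$ and $M$ are finitely presented, so they descend to a finite field, over which the algebra is still noetherian. Work over that field. For $i\gg0$ we can write $M_{\ge i}[i]=F/K^i$ with a fixed finitely generated free module $F$. Each $F_n$ is a finite set, so along a subsequence the $K^i$ converge degree by degree to a submodule $K$. As $K$ is finitely generated, $K\subset K^i$ for all large $i$ in the subsequence. Every finite segment of the Hilbert function of $F/K$ occurs in that of $M$, so $\delta(F/K)\le\delta(M)=\delta(F/K^i)$. By \eqref{dens}, $K^i/K$ is finite-dimensional. Hence any two of these shifts of $M$ agree in large degree.
\end{proof}

Step 4 below uses a local stabilization argument like that of \cite[Corollary 2.7]{RSt}. The link between failure of stabilization and points of infinite order also appears in \cite{NS}.

\begin{proof}[Proof of Proposition~\ref{finite}]
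By symmetry it suffices to prove right stability. Fix $F$ and $h$, and enlarge $g$ so that $F$ is generated in degrees $<g$. For an $A\otimes R$-module $M$, let $\mc E_n(M)$ be the cokernel of the map
\[
\bigoplus_\beta M_{n-\deg\rho_\beta}\to\bigoplus_\alpha M_{n-\deg x_\alpha}
\]
given by the relations. It depends only on $M_{[n-g,n-1]}$, commutes with base change, and is the universal way of adding a component of degree $n$ to $M/M_{\geq n}$. The natural map $\mc E_n(M)\to M_n$ has kernel $\Tor_1^A(M,k)_n$ and cokernel $(M/MA_+)_n$.

\emph{Step 1.} If some $Y_n$ is empty, there is nothing to prove. Otherwise, since the truncation maps are proper, $F$ has a quotient over $k$ with Hilbert function $h$. By Lemma~\ref{periodic}, $h$ agrees in large degree with a periodic function $h^*:\mb Z\to\mb N$. For $m\ge g$, let $W_m$ be the scheme of module structures on $\bigoplus_{i=-m}^{-1}k^{h^*(i)}$ that are generated in degrees $<g-m$. Let $Z_m\subset W_m$ be the closed set where $\mc E_0$ of the universal module fails to be locally free of rank $h^*(0)$.

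It is enough to show that some $Z_m$ is empty. Indeed, apply this to the finitely many translates of $h^*$. We obtain $N\geq g$ such that $\mc E_n(M)$ is locally free of rank $h(n)$ whenever $n>N$ and $M$ is a quotient of $F\otimes R$ with the prescribed ranks in degrees $<n$. If the relations of $M$ have degree $\le N$, then $M_n=\mc E_n(M)$, and stability follows by induction on $n$.

Suppose then that no $Z_m$ is empty. Forgetting the lowest component maps $Z_{m+1}$ into $Z_m$. We obtain a field $\Omega\supset k$ and an $A\otimes\Omega$-module $M=\bigoplus_{i<0}M_i$ with Hilbert function $h^*$, such that $M=MA_+$ and $M_{\ge-m}$ lies in $Z_m$ for every $m$.

\emph{Step 2.} The graded dual $M^*$ is a left module with bounded Hilbert function. Enlarging a finitely generated submodule repeatedly and using \eqref{dens}, we find a finitely generated $M'\subset M^*$ with $M^*/M'$ torsion. Since $k$ is algebraically closed, $\Omega$ has a valuation ring $V\supset k$ with residue field $k$. A finite set of homogeneous generators of $M'$ generates an $A\otimes V$-submodule whose components are free of finite rank over $V$. Let $\widetilde M$ be the graded $V$-dual of this submodule. Its generic fibre is $M/K$, where $K^*=M^*/M'$.

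The special fibre of $\widetilde M$ is dual to a finitely generated left $A$-module. By Lemma~\ref{periodic}, it agrees in degrees $\ll0$ with a $\mb Z$-graded module $P$ that is isomorphic to a nontrivial shift of itself. A noetherian left module has finite-dimensional socle, so $P=PA_+$. Thus $P_{\ge0}$ is finitely generated, and hence finitely presented. So $\mc E_n(P)=P_n$ for $n\gg0$, and by periodicity for all $n$.

\emph{Step 3.} By Nakayama's lemma, $\mc E_n(\widetilde M)=\widetilde M_n$ for $n\ll0$. Hence $\Tor_1^A(M/K,k)_n=0$ for $n\ll0$. As $M=MA_+$, this gives $K_n=(KA_+)_n$ for $n\ll0$. So the torsion module $K^*$ has no socle in large degree, and it therefore vanishes in large degree. We conclude that $M$ agrees with the generic fibre of $\widetilde M$ in degrees $\ll0$, and that $P$ has Hilbert function $h^*$.

\emph{Step 4.} We claim that there is a $c\geq g$ with the following property. If $b-a\ge c$, and $R$ is local with residue field $k$, then $\mc E_{b+1}$ of any deformation of $P_{[a,b]}$ over $R$ is free of rank $h^*(b+1)$.

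Fix $a$, and write $P_{\ge a}$ as a quotient of a free module generated in degrees $[a,a+g)$. Let $O_b$ be the local ring at $P$ of the scheme of quotients of this free module, truncated at degree $b$, with ranks $h^*$. For $b\ge a+g$, the scheme for $b+1$ is the Grassmannian of rank $h^*(b+1)$ quotients of $\mc E_{b+1}$ over the scheme for $b$. The fibre of $\mc E_{b+1}$ at $P$ has exactly this dimension. So $O_b\to O_{b+1}$ is surjective, and it is bijective if and only if $\mc E_{b+1}$ is free over $O_b$. Since these rings are noetherian, the map is bijective for $b\gg a$. By periodicity the bound on $b-a$ can be taken independent of $a$. Every deformation of $P_{[a,b]}$ over $R$ is induced from $O_b$, so the claim follows.

\emph{Step 5.} Take $a\ll0$. By Step 4 we can extend $\widetilde M_{[a,a+c]}$ to a deformation $\widehat M$ of $P_{[a,-1]}$ over $V$, adding the components $\mc E_n$ one at a time. The generic fibre of $\widehat M$ maps onto $M_{\ge a}$, and is isomorphic to it by dimension. A choice of bases gives a morphism $\spec V\to W_{-a}$. Since $Z_{-a}$ is closed and invariant under change of basis, it contains the image of the generic point, and hence the point $P_{[a,-1]}$. This contradicts Step 4, applied to the local ring of $W_{-a}$ at that point.
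\end{proof}

\section{Twisted rings and wandering divisors}\label{sec3}

In this section \emph{$X$ is a projective scheme with an automorphism $\sigma$, an invertible sheaf $\mc L$ and a wandering divisor $D$}. Put $B=B(X,\mc L,\sigma)$ and $I_n=\HB^0(\mc L_n(-D))\subset B_n$. Since $X$ is noetherian, there is a $w$ such that any $w$ consecutive divisors $D_i$ have empty intersection. A finite sum of the $D_i$ is again wandering.

If $\mc L$ is $\sigma$-ample, then the defining vanishing also holds for coherent sheaves on $X_R$, for $R$ commutative noetherian. To see this, resolve such a sheaf by sums of negative powers of an ample sheaf from $X$. In particular $\sigma$-ampleness is unaffected by extension of the field, so we may quote results proved over $\bar k$.

Call $\sigma$ \emph{quasi-unipotent} if its eigenvalues on divisors modulo numerical equivalence are roots of unity. By \cite[Theorem 1.3]{Ke}, $\mc L$ is $\sigma$-ample if and only if $\sigma$ is quasi-unipotent and some $\mc L_n$ is ample. In that case $\mc F\otimes\mc L_n$ is globally generated for $n\gg0$ \cite[Proposition 3.2]{AV}, and so it is ample for $n\gg0$ if $\mc F$ is invertible. We also use the following result, which combines Lemma 3.4, Proposition 3.5(1) and Lemma 4.3 of \cite{RZ}. The last of these is due to Artin and Stafford \cite[Theorem 4.1]{AS}.

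\begin{lemma}[\cite{RZ}]\label{RZlem}
Let $k=\bar k$, let $\tau$ be an automorphism of $X$, and let $V\subset\HB^0(\mc P)$ be a space of sections that generates an invertible sheaf $\mc P$ and defines a closed embedding of $X$. Suppose that the subalgebra of $B(X,\mc P,\tau)$ generated by $V$ has subexponential growth. Then $\tau$ is quasi-unipotent, and this subalgebra equals $B(X,\mc P,\tau)$ in large degree.
\end{lemma}

\begin{proposition}\label{image}
Let $C\subset B$ be a graded subalgebra of subexponential growth. Suppose that there is a $q\geq1$ such that, for all $m\ge q$, the space $C_m$ lies in $I_m$, generates $\mc L_m(-D)$, and defines a closed embedding of $X$. Then $\mc L$ is $\sigma$-ample, and $C_n=I_n$ for $n\gg0$.
\end{proposition}

\begin{proof}
We may assume that $k=\bar k$.

\emph{Step 1.} Put $\mc P=\mc L_q(-D)$ and $\Delta_j=D_0+D_q+\dots+D_{(j-1)q}$. Then $B(X,\mc P,\sigma^q)=\bigoplus_j\HB^0(\mc L_{qj}(-\Delta_j))$ is a subring of $B$. By Lemma~\ref{RZlem}, $\sigma$ is quasi-unipotent and
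\begin{equation}\label{power}
(C_q)^j=\HB^0(\mc L_{qj}(-\Delta_j))\qquad\text{for }j\gg0.
\end{equation}
The ample sheaf $\mc P$ is therefore $\sigma^i$-ample for every $i\ne0$.

\emph{Step 2.} Write $\mc P_m=\mc P\otimes\dots\otimes\mc P^{\sigma^{m-1}}$. Choose $e\geq1$ such that
\begin{equation}\label{nef}
\mc L_m(-D)^{\otimes e}\otimes\mc P_m^{-1}\quad\text{is nef}
\end{equation}
for $q\le m\le 2q+w$. We claim that \eqref{nef} holds for all $m\ge q$. Given an integral curve $\Gamma$, we can choose $0=i_0<\dots<i_l=m$, with gaps between $q$ and $2q+w$, such that $\Gamma\not\subset D_{i_s}$ for $0<s<l$. Now
\[
\mc L_m(-D)=\mc O_X\Big(\sum_{0<s<l}D_{i_s}\Big)\otimes\bigotimes_{0\le s<l}\big(\mc L_{i_{s+1}-i_s}(-D)\big)^{\sigma^{i_s}},
\]
and $\mc P_m$ is the product of the sheaves $(\mc P_{i_{s+1}-i_s})^{\sigma^{i_s}}$. So the sheaf in \eqref{nef} has nonnegative degree on $\Gamma$, proving the claim. Since $\mc P_m(eD)$ is ample for $m\gg0$, so is $\mc L_m$. Thus $\mc L$ is $\sigma$-ample.

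\emph{Step 3.} The map
\[
\bigoplus_{q\le m<q+w}C_m\otimes\mc L_m^{-1}(-D_m)\to\mc O_X(-D)
\]
is surjective, because these $D_m$ have empty intersection. Tensor with $\mc L_n$ and take sections. By $\sigma$-ampleness, $I_n=\sum_m C_mI_{n-m}$ for $n\gg0$. So there is an $n_1$ such that $I_n\subset\sum_{q\le m\le n_1}C\,I_m$ for all $n\ge q$.

Next fix $m\ge q$, and tensor the surjection $C_m\otimes\mc O_X\to\mc L_m(-D)$ with $\mc L_{qj}(-\Delta_j)^{\sigma^m}$. Since $\mc P$ is $\sigma^q$-ample, \eqref{power} gives
\[
C_m(C_q)^j=\HB^0\big(\mc L_{m+qj}(-D-\Delta_j^{\sigma^m})\big)\supset I_m(C_q)^j\qquad\text{for }j\gg0.
\]
Together these facts give a single $j$ with $I_n(C_q)^j\subset C$ for all $n\ge q$.

\emph{Step 4.} For $m\ge q(j+1)$ put $V_m=(C_q)^jC_{m-qj}$. Then $I_nV_m\subset C$ for $n\ge q$, and $V_m$ generates $\mc L_m(-\Delta_{j+1})$. As $\Delta_{j+1}$ is wandering, finitely many values of $m$ give a surjection
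\[
\bigoplus_m V_m\otimes(\mc L_m^{\sigma^{-m}})^{-1}\to\mc O_X .
\]
Let $\mc K$ be its kernel, and put $\mc G_n=\mc L_n(-D)^{\sigma^{-n}}$. Tensoring with $\mc G_n$, pulling back by $\sigma^n$ and taking sections gives the multiplication map $\bigoplus_m I_{n-m}\otimes V_m\to I_n$. Its image lies in $C$ for $n\gg0$, so it remains to show that $\HB^1(\mc K\otimes\mc G_n)=0$ for $n\gg0$.

Fujita's vanishing theorem \cite{Fu} provides an ample sheaf $\mc A$ with $\HB^1(\mc K\otimes\mc A\otimes\mc N)=0$ for all nef $\mc N$. Now $\mc P_n^{\sigma^{-n}}=\mc P^{\sigma^{-1}}\otimes\dots\otimes\mc P^{\sigma^{-n}}$, and $\mc P^{\sigma^{-1}}$ is $\sigma^{-1}$-ample. So $\mc P_n^{\sigma^{-n}}\otimes\mc A^{\otimes-e}$ is ample for $n\gg0$. By \eqref{nef}, $\mc G_n\otimes\mc A^{-1}$ is then nef, as needed.
\end{proof}

For varieties over an algebraically closed field, the next result is essentially contained in \cite[Theorem 1.8]{Si1}. We need it for schemes.

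\begin{proposition}\label{converse}
Suppose that $\mc L$ is $\sigma$-ample, and let $C\subset B$ be a graded subalgebra with $C_n=I_n$ for $n\gg0$. Then $C$ is strongly noetherian. Moreover, $\mc L_n(D_n-D)$ is globally generated for $n\gg0$.
\end{proposition}

\begin{proof}
Passing to a subalgebra of finite codimension, we may assume that $C=k\oplus\bigoplus_{n\ge n_0}I_n$. Let $R$ be commutative noetherian and let $K$ be a graded right ideal of $C\otimes R$. Each $a\in K_m$ gives a map $\mc L_m^{-1}(-D_m)\to\mc O$ on $X_R$. The sum of the images of all these maps is an ideal sheaf $\mc J$, and finitely many elements $a_\alpha$, of degrees $m_\alpha$, suffice to generate it. By $\sigma$-ampleness,
\[
\HB^0(\mc J\otimes\mc L_n)=\sum_\alpha a_\alpha\,(I_{n-m_\alpha}\otimes R)\qquad\text{for }n\gg0 .
\]
For $n\gg0$ the divisor $D_n$ avoids the images in $X$ of the finitely many associated points of $\mc O/\mc J$. Its local equations are then nonzerodivisors on $\mc O/\mc J$, and so $K_n\subset\HB^0(\mc J\otimes\mc L_n)$. Hence the $a_\alpha$ generate $K$ in large degree, and $K$ is finitely generated. Thus $C\otimes R$ is right noetherian.

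Put $\mc L'=\mc L^{\sigma^{-1}}(D-D_{-1})$. Its $n$th twisted power with respect to $\sigma^{-1}$ is $\mc L_n(D_n-D)^{\sigma^{-n}}$. The map $a\mapsto a^{\sigma^{-n}}$ in degree $n$ identifies $T(X,\mc L,\sigma,D)^{\rm op}$ with $T(X,\mc L',\sigma^{-1},D)$. For $m\gg0$, both factors on the right of
\[
\mc L_{2m}(D_{2m}-D)=\mc L_m(-D)\otimes\big(\mc L_m^{\sigma^{-m}}(D)\big)^{\sigma^{2m}}
\]
are ample, since $\mc L^{\sigma^{-1}}$ is $\sigma^{-1}$-ample by Keeler's criterion. So $\mc L'$ is $\sigma^{-1}$-ample. This gives the last assertion, and shows that the first part of the proof applies to $C^{\rm op}$.
\end{proof}

\section{The canonical map $\varphi$}\label{sec4}

In this section \emph{$A$ satisfies the hypotheses of Theorem~\ref{main}}. By Lemma~\ref{AZ} and Proposition~\ref{finite}, $A$ and all its Veronese subrings are stable. We write $\mb P(V)$ for the scheme of rank one quotients of $V$.

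Let $g$ now bound only the degrees of the generators of $A$, and put $F=\bigoplus_{i=0}^{g-1}A[-i]$. Let $Y$ be the projective scheme of quotients of $F$ with Hilbert function identically $1$, and let $\mc U$ be the universal quotient. Over each affine open set, $\mc U$ is a point family. If $M$ is any point family and $\nu\gg0$, then $M_{\ge\nu}$ is generated in degrees $[\nu,\nu+g)$. Hence
\begin{equation}\label{shift}
M_{\ge\nu}[\nu]\ \text{is, Zariski locally, a pullback of }\mc U .
\end{equation}
For $M=\mc U$ this holds for all $\nu\ge0$. It follows that, for any fixed $r\geq1$, a homogeneous element $a$ lies in $J$ if and only if $\mc U_{r\nu}a=0$ for $\nu\gg0$.

\begin{lemma}\label{veronese}
There is an $r_0$, equal to $1$ if $g=1$, such that for each positive multiple $r$ of $r_0$ and each closed point $y\in Y$ we have $\mc U_{y,ri}A_r\ne0$ for all $i\gg0$.
\end{lemma}

\begin{proof}
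The case $g=1$ is clear. For any point $y\in Y$ and any $P\subset\{0,\dots,g-1\}$, let $\Sigma(y,P)\subset\mb N$ be the set of degrees in which the submodule $\sum_{i\in P}\mc U_{y,i}A$ of $\mc U_y$ is nonzero.

We first show that only finitely many sets occur. Fix $\Sigma=\Sigma(y,P)$. Choose $N$ as in the definition of stability, for $F$ and the indicator functions of both $\Sigma$ and $\mb N\smallsetminus\Sigma$. Suppose that $\Sigma(y',P)$ agrees with $\Sigma$ up to $N$. Applying stability to the submodule of $\mc U_{y'}$ gives $\Sigma(y',P)\subset\Sigma$, and applying it to the quotient gives the reverse inclusion. Since $n\in\Sigma(y',P)$ is an open condition on $y'$, the set of $y'$ with $\Sigma(y',P)=\Sigma$ is constructible. These sets partition $Y$, so there are finitely many.

By \eqref{shift}, the map $\Sigma\mapsto(\Sigma-1)\cap\mb N$ preserves this finite collection. Choose $r_0$ so that its $r_0$th iterate is idempotent. If $r$ is a multiple of $r_0$, then each $\Sigma$ contains either all positive multiples of $r$ or none. Using \eqref{shift} again, if $\mc U_{y,ri}A_r=0$ then $\mc U_{y,ri}$ lies in the socle of the $A^{(r)}$-module $\bigoplus_i\mc U_{y,ri}$. For closed $y$ this module is noetherian, so its socle is finite-dimensional.
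\end{proof}

Fix such an $r$ and put $S=A^{(r)}$. Choose $N\ge1$ that bounds the degrees of the generators and relations of $S$, and that works in the definition of stability, on both sides, for the free module $S$ and $h=1$.

A \emph{string} over a scheme $U$, on an interval of integers, is a graded $\mc O_U\otimes S$-module $M$ concentrated on that interval with every $M_i$ invertible. Write $i\to j$ if $M_i\otimes S_{j-i}\to M_j$ is surjective. This relation is transitive, and is an open condition on $U$. An interval $[a,b]$ is \emph{linked} if $i\to i+1$ for $a\le i<b$. The dual $\bigoplus M_i^{-1}$ is a string for $S^{\rm op}$, so each statement about strings has a mirror image. We note that
\begin{equation}\label{route}
\text{if $[m,m+N]$ is linked, $i\le m\le j$ and $i\to j$, then $m\to j$.}
\end{equation}
This is clear if $j\le m+N$. Otherwise, at each point, take a monomial in the generators that acts nontrivially from degree $i$ to degree $j$. Some initial segment of it ends in a degree $l\in[m,m+N]$, and then $m\to l\to j$.

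A \emph{block} is a string on a linked interval $[a,b]$ with $b-a=2N$.

\begin{lemma}\label{extend}
Each block $G$ on $[a,b]$ extends to a string $E=E(G)$ on $\mb Z$, compatibly with base change, shifts and twisting by invertible sheaves. It has the following properties.
\begin{enumerate}
\item We have $i\to j$ in $E$ whenever $i\le a$ and $j\ge b$.
\item If $M$ is a string on $[i,j]\supset[a,b]$ extending $G$, then the action map $S_{j-i}\otimes\mc O\to M_i^{-1}\otimes M_j$ factors through the surjection $S_{j-i}\otimes\mc O\to E_i^{-1}\otimes E_j$.
\item $E_{\ge a}$ is the unique string on $[a,\infty)$ that extends $G$ and is generated in degree $a$. The mirror statement holds on $(-\infty,b]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Present $G$ as a quotient of $G_a\otimes S$, and impose only its relations of degree $\le b$. By stability this defines a string $G^+$ on $[a,\infty)$. The identity of $G$ extends uniquely to a homomorphism from $G^+$ to any string that extends $G$ to the right. Dually, we get a string $G^-$ on $(-\infty,b]$ which receives a homomorphism from any extension of $G$ to the left. Each generator and relation of $S$ acts within an interval of length at most $N$, and such an interval lies in $(-\infty,b]$ or in $[a,\infty)$. So $G^-$ and $G^+$ glue to a string $E$. Part (3) follows, since a surjection of invertible sheaves is an isomorphism.

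For (1), put $m=a+N$. We have $a\to j$ and $i\to b$, so \eqref{route} and its mirror image give $i\to m\to j$. For (2), every monomial of degree $j-i$ has an initial segment that ends in $[a,b]$ when started in degree $i$. Its action on $M_i$ is therefore the composite $M_i\to E_i\to E_j\to M_j$, where the outer maps are the homomorphisms above.
\end{proof}

By (1), a block $G$ over $U$ defines morphisms $e_{ij}(G):U\to\mb P(S_{j-i})$ for $i\le a$ and $j\ge b$.

Now consider the string $\mc M=\bigoplus_i\mc U_{ri}$ over $Y$. It is generated in degrees $\le\nu_0$ for some $\nu_0$, since $A$ is finite over $S$. By Lemma~\ref{veronese} and quasi-compactness, there is a $d$ such that every fibre of $\mc M$ has a linked interval of length $3N$ inside $[0,d]$. By \eqref{shift}, the same holds inside $[\nu,\nu+d]$ for every $\nu\ge0$.

Let $a\ge\nu_0$. On the open set where $G=\mc M_{[a,a+2N]}$ is a block, \eqref{route} shows that $\mc M_{\ge a}$ is generated in degree $a$, so
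\begin{equation}\label{agree}
\mc M_{\ge a}=E(G)_{\ge a}.
\end{equation}
If $G'$ is a later block of $\mc M$, then $E(G)$ extends $G'$. By Lemma~\ref{extend}(1),(2), $e_{ij}(G)=e_{ij}(G')$ whenever $[i,j]$ contains both blocks. So these morphisms glue to
\[
\lambda_{ij}:Y\to\mb P(S_{j-i})\qquad(i\ge\nu_0,\ j-i\ge d).
\]
By \eqref{shift}, $\lambda_{i+1,j+1}$ factors locally through $\lambda_{ij}$. For $n\geq d$, the scheme-theoretic images of the $\lambda_{\nu,\nu+n}$ therefore decrease with $\nu$, and are eventually equal to some $X_n\subset\mb P(S_n)$. For $\nu\gg0$ write $\pi_\nu:Y\to X_n$ for the induced morphism. The map $\mc O_{X_n}\to\pi_{\nu*}\mc O_Y$ is injective. So on open subsets of $X_n$, an equality between maps of vector bundles, or between morphisms to a separated scheme, can be checked after pulling back by $\pi_\nu$.

\begin{lemma}\label{local}
Let $n\ge3d$. Each point $x\in X_n$ has a neighbourhood $U$ carrying a block $G$, on an interval $[a,b]\subset[d,2d]$, such that $\pi_\nu^*G\cong\mc M_{\nu+a}^{-1}\otimes\mc M[\nu]_{[a,b]}$ over $\pi_\nu^{-1}(U)$ for all $\nu\gg0$.
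\end{lemma}

\begin{proof}
Locally on $Y$ we may compute $\pi_\nu$ from a block of $\mc M[\nu]$ lying in $[0,d]$. Let $E$ be its extension. By \eqref{agree}, $E$ agrees with $\mc M[\nu]$ in degrees $\ge d$.

Write $x=\pi_\nu(y)$, choose an interval $[a,a+3N]\subset[d,2d]$ that is linked in $E_y$, and put $b=a+2N$. In $E_y$ we have $0\to a$ and $0\to n$, and hence $b\to n$ by \eqref{route}. So there are $u\in S_a$, $z_1,\dots,z_{2N}\in S_1$ and $v\in S_{n-b}$ such that $f=uz_1\cdots z_{2N}v$, viewed as a section of $\mc O(1)$, does not vanish at $x$. Let $U\subset X_n$ be the set where $f\ne0$. Put $G=\bigoplus_{i=a}^b\mc O_U\epsilon_i$, and for $z\in S_{j-i}$ define
\[
\epsilon_i\cdot z=\frac{u\,z_1\cdots z_{i-a}\ z\ z_{j-a+1}\cdots z_{2N}\,v}{f}\ \epsilon_j .
\]
For any $\nu\gg0$, the element $f$ acts invertibly from $E_0$ to $E_n$ over $\pi_\nu^{-1}(U)$, and hence so does each of its factors in its own position. If $\epsilon$ is a local basis of $E_a$, then the displayed fractions pull back to the matrix coefficients of $E_{[a,b]}$ in the basis $\epsilon z_1\cdots z_{i-a}$. This proves the isomorphism. The module axioms hold for $G$ because they hold after pullback. Finally, $G$ is linked because $\epsilon_iz_{i-a+1}=\epsilon_{i+1}$.
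\end{proof}

\begin{proposition}\label{scheme}
The scheme $X=X_{3d}$ has an automorphism $\sigma$, and invertible quotients $\mc H_{ij}$ of $S_{j-i}\otimes\mc O_X$ for all integers $i,j$ with $j-i\ge d$, with the following properties.
\begin{enumerate}
\item $\mc H_{ij}^\sigma=\mc H_{i+1,j+1}$, and $\mc H_{ij}$ embeds $X$ in $\mb P(S_{j-i})$ if $j-i\ge3d$.
\item For $\nu$ large in terms of $i$, the quotient $\pi_\nu^*\mc H_{ij}$ defines $\lambda_{i+\nu,j+\nu}$.
\item For each $c\in\mb Z$, $X$ is covered by open sets, each carrying a block in $[c,c+d]$ whose extension $E$ satisfies $\mc H_{ij}=E_i^{-1}\otimes E_j$ for all $i\le c$ and $j\ge c+d$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $n\ge3d$, $i\le d$ and $j\ge2d$. For the blocks of Lemma~\ref{local} we have $e_{ij}(G)\pi_\nu=\lambda_{i+\nu,j+\nu}$ for $\nu\gg0$. So the $e_{ij}(G)$ glue to a morphism $\mu_{ij}:X_n\to X_{j-i}$ with
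\begin{equation}\label{mu}
\mu_{ij}\pi_\nu=\lambda_{i+\nu,j+\nu}.
\end{equation}
It follows that $\mu_{0,n}:X\to X_n$ and $\mu_{0,3d}:X_n\to X$ are mutually inverse. Likewise $\sigma=\mu_{1,3d+1}:X\to X$ satisfies $\sigma\pi_\nu=\pi_{\nu+1}$, and has inverse $\mu_{-1,3d-1}$. For arbitrary $i,j$ with $j-i\ge d$, define $\mu_{ij}=\mu_{d,d+j-i}\,\sigma^{i-d}$ on $X$. This satisfies \eqref{mu}, so it agrees with the earlier definition. Put $\mc H_{ij}=\mu_{ij}^*\mc O(1)$. Then (1) and (2) hold. Part (3) holds by construction for $c=d$, and follows for all $c$ by applying powers of $\sigma$.
\end{proof}

By (3), $\mc H_{i\bullet}=\bigoplus_{j\ge i+d}\mc H_{ij}$ is a quotient module of $S_{\geq d}\otimes\mc O_X$, and so is a string on $[i+d,\infty)$. By (2) and \eqref{agree},
\begin{equation}\label{pull}
\pi_\nu^*\mc H_{i\bullet}\ \text{is locally isomorphic to}\ \mc M[\nu]_{\ge i+d}\qquad\text{for }\nu\gg0 .
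\end{equation}

\begin{lemma}\label{divisor}
There is a wandering divisor $D$ on $X$ such that multiplication in $S$ induces isomorphisms
\[
\mc H_{ij}\otimes\mc H_{jl}\cong\mc H_{il}(-D_j)\qquad(j-i\ge d,\ l-j\ge d).
\]
\end{lemma}

\begin{proof}
The action $\mc H_{ij}\otimes S_{l-j}\to\mc H_{il}$ factors through $\mc H_{ij}\otimes\mc H_{jl}$. Indeed, this can be checked after pullback by $\pi_\nu$, where it follows from \eqref{pull} and Lemma~\ref{extend}(2). The image is $\mc I\mc H_{il}$ for a locally principal ideal sheaf $\mc I$, and it is the subsheaf generated by $S_{j-i}S_{l-j}$.

Apply Proposition~\ref{scheme}(3) with $c=j-d$. Since $i\to j$ in $E$, the ideal $\mc I$ is the ideal defined by the action $S_{l-j}\otimes\mc O\to E_j^{-1}\otimes E_l$. So it does not depend on $i$. Taking $c=j$ shows in the same way that it does not depend on $l$. Thus $\mc I$ defines a closed subscheme $D_j$ depending only on $j$, and $D_j=(\sigma^j)^*D_0$. Put $D=D_0$.

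Let $x$ be a closed point, and take $E$ near $x$ as in Proposition~\ref{scheme}(3) with $c=0$. If $j\ge d$ and $x\in D_j$, then, since $0\to j$, we have $E_{x,j}S_{\ge d}=0$. The $S$-module $(E_x)_{\ge d}$ is noetherian, so its torsion submodule is finite-dimensional. Hence only finitely many such $j$ occur. The mirror argument, using that $S$ is left noetherian, deals with $j\le0$. Therefore each closed point, and so each point, lies on only finitely many $D_j$.

The associated points of $X$ are permuted by $\sigma$, so they are periodic and lie on no $D_j$. Thus the local equations of $D_j$ are nonzerodivisors, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1),(2)]
By Lemma~\ref{divisor} and associativity in $S$, for $i'\le i-d$ we have an isomorphism of strings
\begin{equation}\label{twist}
\mc H_{i'i}(D_i)\otimes\mc H_{i\bullet}\cong(\mc H_{i'\bullet})_{\ge i+d}.
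\end{equation}
Define a string on $[0,\infty)$ by $\mc Q=\mc H_{-d,0}^{-1}\otimes\mc H_{-d,\bullet}$, so that $\mc Q_0=\mc O_X$, and put $\mc L=\mc Q_1$. By \eqref{twist} with $i'=-2d$, the strings $\mc H_{1-d,\bullet}$ and $(\mc H_{-d,\bullet})_{\ge1}$ differ by an invertible sheaf. So there is an isomorphism $\mc L\otimes\mc Q^\sigma\cong\mc Q_{\ge1}[1]$ which is the identity in degree $0$. Iterating gives compatible isomorphisms $\mc L_m\otimes\mc Q^{\sigma^m}\cong\mc Q_{\ge m}[m]$, and in particular $\mc Q_m=\mc L_m$. For $a\in S_m$ define
\[
\varphi(a)=1\cdot a\in\HB^0(\mc Q_m)=\HB^0(\mc L_m).
\]
The same isomorphisms give $\varphi(ab)=\varphi(a)\cdot b=\varphi(a)\otimes\varphi(b)^{\sigma^m}$. So $\varphi$ is a graded ring homomorphism $S\to B(X,\mc L,\sigma)$.

By \eqref{pull}, $\pi_\nu^*\mc Q$ is locally isomorphic to $\mc M_{\ge\nu}[\nu]$ for $\nu\gg0$. Thus $\varphi(a)=0$ if and only if $\mc M_\nu a=0$ for $\nu\gg0$. As noted after \eqref{shift}, this means that $a\in J$.

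For $m\ge d$, Lemma~\ref{divisor} shows that $\varphi(S_m)$ generates $\mc L_m(-D)$, and identifies this quotient of $S_m\otimes\mc O_X$ with $\mc H_{0m}$. It defines a closed embedding when $m\ge3d$. The noetherian algebra $\varphi(S)$ has subexponential growth \cite[Theorem 0.1]{SZ}. So Proposition~\ref{image} applies and proves (2).

It remains to see that the construction is canonical. For $n\geq3d$ and $\nu\gg0$, the set where $\nu\to\nu+n$ in $\mc M$ is $\pi_\nu^{-1}(X\smallsetminus D)$. There $\lambda_{\nu,\nu+n}$ is given by the action of $S_n$ on $\mc M_\nu$, by Lemma~\ref{extend}(2). Also $X\smallsetminus D$ is schematically dense in $X$. With \eqref{shift}, this gives a description free of choices: for $n\gg0$, $X$ is the smallest closed subscheme of $\mb P(A_{rn})$ which, for each point family $M$ over $R$ and all $i\gg0$, contains the quotient
\[
A_{rn}\otimes R\to\Hom_R(M_i,M_{i+rn})
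\]
over the open set where this map is surjective. The identifications for different $n$ send the quotients attached to the same $M$ and $i$ to one another, and $\sigma$ replaces $i$ by $i+r$. These determine the $\mc H_{ij}$ for $j-i\gg0$. In turn the $\mc H_{ij}$ determine $D$ and, by \eqref{twist}, the string $\mc Q$. Hence they determine $\mc L$ and $\varphi$.
\end{proof}

\begin{remark}\label{degone}
Suppose that $A$ is generated in degree one, and take $g=r=1$. Then $Y$ is the point scheme of $A$. Stability on both sides makes the shift an automorphism of $Y$, as in \cite[Proposition 10.2]{KRS}. Each $\lambda_{ij}$ with $j-i\gg0$ is a power of the shift followed by a closed embedding. So $X=Y$, and $\varphi$ is the map of \cite{RZ}. Since $J$ is finitely generated as a left ideal, it agrees in large degree with the annihilator of $\mc U$, which is the ideal used there.
\end{remark}

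\section{Birationally commutative rings}\label{sec5}

We first finish the proof of the main theorem. That idealizers fail $\chi_1$ was discovered by Stafford and Zhang \cite{StZ}. Here we have to transport this failure to $A$.

\begin{proof}[Proof of Theorem~\ref{main}(3)]
If $A$ is generated in degree one, then every interval is linked in $\mc U$, and hence in $\mc M$. So $\pi_\nu^{-1}(D)$ is empty, and so is $D$. If $k=\Fbar$, then $X$ and $\sigma$ are defined over a finite field, so every closed point is periodic. A wandering divisor contains no periodic point, so $D$ is empty.

Finally, suppose that $D$ is not empty. We show that $\chi_1$ fails. Put $\bar A=A/J$. Replace $r,\mc L,\sigma$ by $mr,\mc L_m,\sigma^m$ for a large $m$, so that $C=\bar A^{(r)}$ equals $T(X,\mc L,\sigma,D)$. Then
\[
\widetilde C=\bigoplus_{n\ge0}\HB^0(\mc L_n(D_n-D))
\]
is a right $C$-module that contains $C$, and $\widetilde CC_+\subset C$. It has no nonzero torsion submodule, because $C_n$ generates $\mc L_n(-D)$ for $n\gg0$. By the last assertion of Proposition~\ref{converse}, $\widetilde C_n\ne C_n$ for $n\gg0$.

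Let $M'$ be the quotient of the $A$-module $\widetilde C\otimes_C\bar A$ by its torsion submodule, and let $M\subset M'$ be the image of $\bar A$. Since $\bar A/C_+\bar A$ is finite-dimensional, $M'/M$ is torsion. In the degrees divisible by $r$, the inclusion $M\subset M'$ is $C\subset\widetilde C$. So $M'/M$ is nonzero in arbitrarily large degrees, and its socle is infinite-dimensional. As $M'$ has zero socle, the socle of $M'/M$ embeds in $\Ext^1_A(k,M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}]
Let $R$ act on $Q_{\ge0}$ on the left and let $A$ act on the right. Since $A$ contains a homogeneous unit of $Q$ of positive degree, $Q_{\ge0}$ is a point family. No nonzero element of $A$ kills $t^n$, so $J=0$. If $A$ is strongly noetherian or $k=\Fbar$, then Theorem~\ref{main} identifies $A^{(r)}$ with $T(X,\mc L,\sigma,D)$ in large degree. Hence $A^{(rm)}\cong T(X,\mc L_m,\sigma^m,D)$ for $m\gg0$. Conversely, such a ring is strongly noetherian by Proposition~\ref{converse}, and $A$ is a finite module over it on both sides. This proves (1) and (2).

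For (3), suppose that $X$ is not integral. Then there are nonzero ideal sheaves $\mc I,\mc I'$, invariant under some power $\sigma^m$, with $\mc I\mc I'=0$. If $X$ is not reduced, take suitable powers of the nilradical. Otherwise take the ideals of one component and of the union of the others. For $n\gg0$ the sheaves $\mc I\mc L_{mn}(-D)$ and $\mc I'\mc L_{mn}(-D)$ have nonzero sections, and their product in $A$ is zero, a contradiction. So $X$ is integral. Since $\mc L_n(-D)$ is very ample for $n\gg0$, the graded quotient ring of $T(X,\mc L,\sigma,D)$ is $k(X)[s^{\pm1};\sigma]$. This is a Veronese subring of $Q$, which proves (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
(1) If $\varphi$ exists, then $(A/J)^{(r)}$ is strongly noetherian by Proposition~\ref{converse}, and hence so is $A/J$. Conversely, $J$ is finitely generated as a right ideal, so it kills a tail of each point family. Hence the corresponding ideal of $A/J$ is zero. If $A/J$ is strongly noetherian, we apply Theorem~\ref{main} to it.

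(2) Choose an elliptic curve $E$ over $k$ with endomorphism ring $\mb Z$. In positive characteristic we take its $j$-invariant to be transcendental. The group $E(k)$ has infinite rank \cite{FJ}, so it contains independent points $b_1,b_2$. Let $\sigma$ be translation by $b=(b_1,b_2)$ on $X=E\times E$. By the Mordell--Lang theorem \cite{Fa,Hr}, an irreducible curve in $X$ that contains infinitely many multiples of $b$ is a translate of an elliptic subgroup. That would give a linear relation between $b_1$ and $b_2$. So every infinite subset of the orbit of $0$ is dense in $X$.

Any very ample sheaf on $X$ is $\sigma$-ample, since $\sigma$ is numerically trivial. By \cite[Theorem 1.1]{KRS}, the na\"ive blowup of its twisted ring at $0$ is a noetherian domain $A\subset k(X)[t^{\pm1};\sigma]$ that is not strongly noetherian. As in the proof of Theorem~\ref{class}, $J=0$. Now apply (1).
\end{proof}

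\begin{remark}
The strong noetherian hypothesis is needed on both sides. Sierra's idealizers at sufficiently general subschemes of codimension at least two are noetherian and strongly right noetherian, but not strongly left noetherian \cite[Theorem 1.8]{Si1}. They have $J=0$, so Theorem~\ref{sharp}(1) shows that the conclusion of Theorem~\ref{main} fails for them. We give no description of $A/J$ when it is not strongly noetherian. Any such description would have to include the examples of \cite{RSi}, whose birational automorphisms are not regular on any projective model. Over $\Fbar$ we have shown that $A/J$ is always strongly noetherian, but we do not know whether $A$ itself must be.
\end{remark}

\end{document}
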